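\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand \be   {\begin{equation}}
\newcommand \ee   {\end{equation}}
\newcommand \RR   {\mathbb{R}}
\newcommand \eps  {\epsilon}
\newcommand \del  {\partial}
\newcommand \lam  {\lambda}
\newcommand \Lam  {\Lambda}
\newcommand \Bcal {{\mathcal B}}
\newcommand \Ccal {{\mathcal C}}
\newcommand \Fcal {{\mathcal F}}
\newcommand \Hcal {{\mathcal H}}
\newcommand \Kcal {{\mathcal K}}
\newcommand \Lcal {{\mathcal L}}
\newcommand \Scal {{\mathcal S}}
\newcommand \Tcal {{\mathcal T}}
\newcommand \vs   {{\mathbf s}}
\newcommand \va   {{\mathbf a}}
\newcommand \ve   {{\mathbf e}}

\begin{document}

\title[Kinetic relations for nonconservative systems]
{Kinetic relations for nonconservative systems. Short proofs for Riemann solutions and viscous layers}
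\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{\textit{AMS Subject Class.} 35L60, 35L67, 76L05.
\textit{Key Words and Phrases.} Kinetic relation, Riemann problem, viscous shock layer, multi-pressure fluid.}

\begin{abstract}
We give short, self-contained proofs for the three theorems of Berthon, Coquel, and LeFloch on kinetic relations for nonconservative hyperbolic systems. For the multi-pressure Navier-Stokes equations, the traveling wave issuing from a supersonic state is obtained from a single regular Cauchy problem, with the specific volume as independent variable. This yields existence, uniqueness, and the description of all end states, for shocks of any strength and under the original assumptions, without invariant manifolds or LaSalle's principle. For the Riemann problem, we treat the kinetic function as a parameter in the smooth implicit function theorem. Two examples show that the original statement on the Riemann problem must be corrected, and we prove it in a corrected form.
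\end{abstract}
\maketitle

\section{Introduction}

The shock waves of a hyperbolic system in nonconservative form,
\be
\del_t u + A(u) \, \del_x u = 0, \qquad u = u(x,t) \in \RR^N,
\label{nc}
\ee
are not determined by the equations alone. Some information on small scales must be added, for instance a family of paths as in Dal~Maso, LeFloch, and Murat \cite{DLM}. When the smooth solutions of \eqref{nc} obey $N$ conservation laws, Berthon, Coquel, and LeFloch \cite{BCL} proposed to prescribe instead the defect in the Rankine-Hugoniot relations. Such a {\sl kinetic relation} had been used earlier for phase boundaries \cite{AK,Truskinovsky} and undercompressive shocks \cite{LeFloch-book}, and it is to be computed from the traveling waves of a viscous model.

The model treated in \cite{BCL} is the Navier-Stokes system with several pressures. Traveling waves for models of this type were studied earlier by Berthon and Coquel \cite{BC} and by Chalons and Coquel \cite{CC}. The latter authors reduced the determination of the end states to an algebraic problem when the pressures are polytropic and the viscosity ratios are prescribed. For recent work on the jump relations for perfect gases, see Du and Sikstel \cite{DS}. For general pressure and viscosity laws, the only complete treatment known to us is \cite{BCL}.

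That paper contains three theorems, each presented as a main result. Our results on them are as follows; the numbering is that of the arXiv version of \cite{BCL}.

\smallskip
{\sl Traveling waves} \cite[Theorem 4.2]{BCL}. We prove this theorem in full in Section~\ref{TW}. The original proof studies a dynamical system whose rest points are all nonhyperbolic, by means of the center manifold theorem, several invariant regions, and LaSalle's principle. However, the vector field has a scalar factor which accounts for all of its zeros. After division by this factor, the left-hand state is an ordinary initial point, and the profile is found by following one solution up to the next zero of the factor.

{\sl End states} \cite[Theorem 5.1]{BCL}. We prove this theorem in full in Section~\ref{ES}. The original proof compares five branches of roots of two equations, through three propositions and three lemmas. Here, the required map is simply the inverse of the solution just constructed.

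{\sl Riemann problem} \cite[Theorem 3.2]{BCL}. This theorem is false as printed. Existence requires a constant $c_1$ to be small, a condition which is used in the proof in \cite{BCL} but is missing from the statement. Even when $c_1$ is small, uniqueness can fail for a merely Lipschitz continuous kinetic function. In Section~\ref{RP} we prove existence for all kinetic functions with small $c_1$, prove uniqueness under an additional condition that every $C^2$ kinetic function satisfies, and give both counterexamples. The two Lipschitz implicit function arguments of \cite{BCL} are replaced by a single smooth one, and the steps referred there to \cite{DLM} are included.

\smallskip
The plan of Section~\ref{RP} is that of Lax \cite{Lax}. The functions $\Fcal$ and $\Hcal$ below, the use of the total energy for a priori bounds, the sign argument excluding expansion waves, and the special viscosities of Section~\ref{ES} come from \cite{BCL}. Eliminating the space variable from the equations of a shock layer is a classical device (see Becker \cite{Becker} and Gilbarg \cite{Gilbarg}), and our use of convexity is in the spirit of Weyl \cite{Weyl}. Our contribution is to show that these tools suffice for general closure laws. No result from the papers cited above is used in the proofs, and Sections~\ref{TW} and~\ref{ES} are independent of Section~\ref{RP}.

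\section{The Riemann problem with a kinetic relation}
\label{RP}

Suppose that the smooth solutions of \eqref{nc} are those of
\be
\del_t u + \del_x f(u) = 0,
\label{cl}
\ee
where $f$ is smooth, strictly hyperbolic, and genuinely nonlinear in a ball $\Bcal_{\delta_0}$ centered at the origin. We denote the eigenvalues of $Df$ by $\lam_1 < \ldots < \lam_N$ and normalize the eigenvectors by $\nabla \lam_j \cdot r_j = 1$ and $l_k \cdot r_j = \delta_{kj}$. Differentiating $Df \, r_j = \lam_j r_j$ in the direction $r_j$ gives
\be
l_j \cdot D^2 f (r_j, r_j) = 1.
\label{gnl}
\ee
Let $R(u)$ be the matrix with columns $r_j(u)$, and let $\Lcal$ be the union of disjoint open intervals $\Lcal_j \ni \lam_j(0)$.

Following \cite{BCL}, a {\sl kinetic function} is a Lipschitz map $\Phi : \Bcal_{\delta_0} \times \Lcal \to \RR^N$ such that, for all $k$ and throughout its domain,
\be
\Phi(u, \lam_k(u)) = 0,
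\qquad
|l_k(u) \cdot \del_\Lam \Phi(u,\Lam)| \leq c_1 \, |\Lam - \lam_k(u)|.
\label{kin}
\ee
(The inequality is meant for each $u$ and almost every $\Lam$.) An {\sl admissible $j$-shock} with speed $\Lam$ satisfies the kinetic relation and the Lax inequalities
\begin{gather}
-\Lam \, (u_+ - u_-) + f(u_+) - f(u_-) = \Phi(u_-,\Lam),
\label{jump}
\\
\lam_j(u_+) < \Lam < \lam_j(u_-).
\label{lax}
\end{gather}
An {\sl admissible solution} of the Riemann problem is a function of $x/t$ which joins $u_l$ to $u_r$ by finitely many rarefactions and admissible shocks. For small $\theta < 0$ we introduce the rescaled kinetic function $b^j = (b^j_1, \ldots, b^j_N)$,
$$
b^j_k(u,\theta) := l_k(u) \cdot \Phi(u, \lam_j(u) + \theta) \times
\begin{cases}
\theta^{-1}, & k \neq j,
\\
\theta^{-2}, & k = j.
\end{cases}
$$

\begin{theorem}[Riemann solutions selected by a kinetic relation]
\label{thRP}
There is a constant $c_* > 0$, depending only on $f$, with the following property. If $\Phi$ is a kinetic function with $c_1 \leq c_*$, then for every sufficiently small $\delta > 0$ there exists $\delta_1 > 0$ such that:
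\begin{enumerate}
\item[(a)] The wave curves are Lipschitz continuous and, for $u_l, u_r \in \Bcal_{\delta_1}$, the Riemann problem has an admissible solution with values in $\Bcal_\delta$.
\item[(b)] There is only one such solution provided that, for all $j$, all $u, u'$ near $0$, and all small $\theta < 0$,
\be
|\theta| \, |b^j(u,\theta) - b^j(u',\theta)| \leq c_* \, |u - u'|.
\label{uniq}
\ee
This condition holds automatically if $\Phi$ is of class $C^2$.
\end{enumerate}
\end{theorem}

In particular, both conclusions hold if $\Phi$ is smooth and $\del_\Lam \Phi = O(|\Lam - \lam_j(u)|^2)$ for $\Lam \in \Lcal_j$, which is the setting of \cite[Corollary 3.5]{BCL}. Indeed, $c_1$ can then be made small by shrinking the domain.

\begin{proof}
Set $\eta := c_* + \delta$, which will be taken small. All states and wave parameters below are $O(\delta)$, and the implied constants depend only on $f$. Integrating \eqref{kin} from $\Lam = \lam_j(u)$, we find
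\be
|b^j| + |\theta \, \del_\theta b^j| = O(c_*).
\label{bsmall}
\ee

{\sl Step 1. Shock curves.} Fix $j$ and write $u_- = u$, $\Lam = \lam_j(u) + \theta$, and $u_+ = u + \theta R(u) z$, with $\theta < 0$ and $z \in \RR^N$. By Taylor's formula, \eqref{jump} is equivalent to
\be
\aligned
\big( \lam_k(u) - \lam_j(u) - \theta \big) \, z_k + \theta \, q_k & = b_k, \qquad k \neq j,
\\
- z_j + q_j & = b_j,
\endaligned
\label{resc}
\ee
where $b = b^j(u,\theta)$ and
$$
q_k := l_k(u) \cdot \int_0^1 (1-t) \, D^2 f\big(u + t \theta R(u) z\big) \big( R(u) z, R(u) z \big) \, dt.
$$
We now regard $b \in \RR^N$ as a {\sl free parameter}. The system \eqref{resc} is then smooth in $(z,u,\theta,b)$, including at $\theta = 0$. By \eqref{gnl}, for $(u,\theta,b) = 0$ it has the solution $z = 2 \ve_j$, where $\ve_j$ is the $j$-th coordinate vector. At this point the Jacobian matrix in $z$ is diagonal except for its $j$-th row, and its diagonal entries are $\lam_k(0) - \lam_j(0)$ for $k \neq j$ and $1$ for $k = j$. The implicit function theorem gives a smooth solution $z = Z(u,\theta,b)$, unique in a fixed neighborhood of $2\ve_j$. Set
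\be
S_j(u,\theta) := u + \theta \, R(u) \, Z\big(u, \theta, b^j(u,\theta)\big).
\label{shock}
\ee
Since $Z = 2\ve_j + O(\eta)$, we have $\lam_j(S_j) - \lam_j(u) = (2 + O(\eta)) \, \theta < \theta$. Thus the shock from $u$ to $S_j(u,\theta)$ is admissible.

Conversely, consider any admissible $j$-shock in $\Bcal_\delta$. Then $\theta z = O(\delta)$, while \eqref{lax} gives $|\theta| = O(|\theta z|)$, so that $|z|$ is bounded away from zero. The first line of \eqref{resc} therefore yields $z_k = O(\eta |z|)$ for $k \neq j$. Hence $|z| \leq 2 |z_j|$ and $q_j = (1/2 + O(\eta)) \, z_j^2$. Dividing the second line by $z_j^2$, we get $1/z_j = 1/2 + O(\eta)$. So $z = 2\ve_j + O(\eta)$, and $u_+ = S_j(u,\theta)$.

{\sl Step 2. Wave curves.} Let $W_j(u,\alpha) := S_j(u,\alpha/2)$ for $\alpha < 0$. For $\alpha \geq 0$, let $W_j(u,\alpha)$ be the rarefaction curve, that is, the integral curve of $r_j$ starting at $u$. Write
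$$
W_j(u,\alpha) = u + \alpha \, r_j(0) + E_j(u,\alpha).
$$
By \eqref{bsmall} and \eqref{shock}, $\del_\theta S_j = 2 r_j(0) + O(\eta)$. Thus $E_j$ is continuous, vanishes for $\alpha = 0$, and is $O(\eta)$-Lipschitz in $\alpha$. If \eqref{uniq} holds, then \eqref{shock} shows that $E_j$ is also $O(\eta)$-Lipschitz in $u$. (For $\alpha \geq 0$ these properties follow from the smoothness of the flow of $r_j$.)

{\sl Step 3. Riemann solutions.} By strict hyperbolicity the wave families appear in increasing order, and by \eqref{lax} a $j$-shock cannot be adjacent to another $j$-wave. So the admissible solutions correspond to the vectors $\alpha = (\alpha_1, \ldots, \alpha_N)$ for which the states $u_0 := u_l$, $u_j := W_j(u_{j-1},\alpha_j)$ satisfy $u_N = u_r$. This condition reads
\be
\alpha = R(0)^{-1} \big( u_r - u_l - E(\alpha) \big),
\qquad
E(\alpha) := \sum_j E_j(u_{j-1}, \alpha_j).
\label{fix}
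\ee
The map $E$ is continuous and $E(\alpha) = O(\eta |\alpha|)$. Hence the right-hand side of \eqref{fix} maps the closed ball of radius $2 \, |R(0)^{-1}(u_r - u_l)|$ into itself. Brouwer's theorem provides a solution, whose values lie in $\Bcal_\delta$ if $\delta_1/\delta$ is small. This proves (a). Every solution with values in $\Bcal_\delta$ has $\alpha = O(\delta)$. Under \eqref{uniq}, $E$ is $O(\eta)$-Lipschitz in this range, so the fixed point is unique.

Finally, let $\Phi$ be of class $C^2$ and set $\psi_k(u,\theta) := l_k(u) \cdot \Phi(u,\lam_j(u) + \theta)$. By \eqref{kin}, all $\psi_k$ as well as $\del_\theta \psi_j$ vanish for $\theta = 0$. Therefore $\del_u \psi_k = O(\theta)$ and $\del_u \psi_j = o(\theta)$, locally uniformly in $u$ (with constants now depending on $\Phi$). So $\theta \, \del_u b^j \to 0$ as $\theta \to 0$, and \eqref{uniq} follows.
\end{proof}

The statement of \cite[Theorem 3.2]{BCL} contains neither the smallness of $c_1$ nor \eqref{uniq}. Neither condition can simply be omitted.

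\begin{example}[No solution when $c_1$ is large]
Take $N = 1$, $f(u) = u^2/2$, and $\Phi(u,\Lam) = -(\Lam - u)^2$, so that \eqref{kin} holds with $c_1 = 2$. Then \eqref{jump} reads $(u_+ - \Lam)^2 + (u_- - \Lam)^2 = 0$. There are no shocks, and hence no solution if $u_l > u_r$.
\end{example}

\begin{example}[Infinitely many solutions when $c_1$ is small]
Take $u = (v,w)$ and $f(u) = (v^2/2, \, w + w^2/2)$, so that $\lam_1 = v$ and $\lam_2 = 1 + w$. Fix $\kappa \in (0,1)$. Let $\Phi := 0$ for $\Lam \in \Lcal_1$ and, for $\Lam \in \Lcal_2$,
$$
\Phi := \big( h \, (v + h/2 - \Lam), \, 0 \big),
\qquad
h := - \min(|v|, \kappa |\theta|),
\qquad
\theta := \Lam - 1 - w.
$$
This is a kinetic function with $c_1 = O(\kappa)$, since $|\del_\Lam \Phi| = O(\kappa)$ and $|\Lam - \lam_1|$ is close to $1$ on $\Lcal_2$. For small $\theta < 0$, the jump from $(v,w)$ to $(v + h, w + 2\theta)$ is an admissible $2$-shock. Now take $u_l = (0,0)$ and $u_r = (0,2\theta)$. For {\sl every} $v \in [0, \kappa|\theta|]$, the $1$-rarefaction from $u_l$ to $(v,0)$, followed by the $2$-shock from $(v,0)$ to $u_r$, is an admissible solution.
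\end{example}

\section{Traveling waves of the multi-pressure system}
\label{TW}

From now on $u$ is a fluid velocity, $\rho = 1/\tau > 0$ is the density, and $N$ is the number of pressures. The equations are
\be
\aligned
\del_t \rho + \del_x(\rho u) & = 0,
\\
\del_t(\rho u) + \del_x (\rho u^2 + p) & = \eps \, \del_x (\mu \, \del_x u),
\\
\del_t(\rho e_i) + \del_x(\rho u e_i) + p_i \, \del_x u & = \eps \, \mu_i \, (\del_x u)^2, \qquad 1 \leq i \leq N,
\endaligned
\label{NS}
\ee
and we write $p = \sum_i p_i$, $e = \sum_i e_i$, and $\mu = \sum_i \mu_i$. The energy $e_i$ and the viscosity $\mu_i$ are smooth functions of $\tau > 0$ and of the specific entropy $s_i$, which ranges over an open interval unbounded above. We set $\vs = (s_1, \ldots, s_N)$ and compare such vectors componentwise. We assume
\begin{gather}
e_i > 0, \qquad p_i = - \del_\tau e_i > 0, \qquad T_i := \del_{s_i} e_i > 0,
\label{H1}
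\\
\lim_{\tau \to 0^+} e_i(\tau,s_i) = \lim_{s_i \to +\infty} e_i(\tau,s_i) = +\infty,
\label{H2}
\\
c^2 := - \tau^2 \del_\tau p > 0, \qquad \del_\tau^2 p > 0, \qquad \del_{s_i} p_i > 0,
\label{H3}
\\
\mu_i \geq 0, \qquad \mu > 0.
\label{H4}
\end{gather}
All of these conditions hold under the assumptions of \cite[Section 4]{BCL}. A {\sl traveling wave} with speed $\sigma$ is a nonconstant smooth solution which depends only on $\xi = (x - \sigma t)/\eps$ and tends to states $(\tau_L,u_L,\vs_L)$ and $(\tau_R,u_R,\vs_R)$ of the phase space as $\xi \to -\infty$ and $\xi \to +\infty$, respectively.

\begin{theorem}[Existence and uniqueness of the viscous layer]
\label{thTW}
Assume \eqref{H1}--\eqref{H4}. Let the left-hand state and the speed satisfy $u_L - \sigma > c_L$. Then, up to translation, exactly one traveling wave of \eqref{NS} with speed $\sigma$ issues from this state. Its right-hand state satisfies $0 < u_R - \sigma < c_R$.
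\end{theorem}

We first write the profile equations. Conservation of mass gives $u - \sigma = m \tau$, where $m := (u_L - \sigma)/\tau_L > 0$. Define
$$
\aligned
\Fcal(\tau,\vs) & := p(\tau,\vs) - p_L + m^2 (\tau - \tau_L),
\\
\Hcal(\tau,\vs) & := e(\tau,\vs) - e_L + p_L (\tau - \tau_L) - \frac{m^2}{2} (\tau - \tau_L)^2.
\endaligned
$$
Both functions vanish at $(\tau_L,\vs_L)$, the function $\Fcal$ is strictly convex in $\tau$, and
\be
\del_\tau \Hcal = - \Fcal,
\qquad
\del_{s_i} \Hcal = T_i,
\qquad
\tau^2 \, \del_\tau \Fcal = (m\tau)^2 - c^2.
\label{ident}
\ee
The momentum equation says that $m \mu \dot\tau - \Fcal$ is constant, where the dot stands for $d/d\xi$. The constant is zero, since otherwise $\dot\tau$ would have a nonzero limit at $-\infty$. As $de_i + p_i \, d\tau = T_i \, ds_i$, the energy equations read $T_i \dot s_i = m \mu_i \dot\tau^2$. The profile equations are thus equivalent to
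\be
\dot\tau = \frac{\Fcal}{m \mu},
\qquad
\dot s_i = \frac{\mu_i \Fcal}{\mu T_i} \, \dot\tau \geq 0.
\label{dyn}
\ee
The proof rests on the Cauchy problem obtained by cancelling $\dot\tau$:
\be
\frac{d s_i}{d\tau} = \frac{\mu_i \Fcal}{\mu T_i}(\tau,\vs),
\qquad
\vs(\tau_L) = \vs_L.
\label{red}
\ee
Its right-hand side is smooth on the whole phase space, so it has a unique maximal solution $\vs(\tau)$.

\begin{proof}[Proof of Theorem~\ref{thTW}]
Set $g(\tau) := \Fcal(\tau,\vs(\tau))$. By \eqref{ident}, the derivative of $\Hcal$ along the solution is $-g + \sum_i (\mu_i/\mu) \, g = 0$, so
\be
\Hcal(\tau,\vs(\tau)) = 0.
\label{energy}
\ee
At a zero of $g$ we have $d\vs/d\tau = 0$, and hence $g' = \del_\tau \Fcal$. In particular, $g(\tau_L) = 0$ and $g'(\tau_L) > 0$.

{\sl Existence.} Let $(\tau_R,\tau_L)$, with $0 \leq \tau_R < \tau_L$, be the largest interval ending at $\tau_L$ on which $\vs(\tau)$ is defined and $g < 0$. On this interval each $s_i$ is nonincreasing, so $\vs(\tau) \geq \vs_L$. Moreover, \eqref{energy} bounds $e(\tau,\vs(\tau))$ by $M := e_L + p_L \tau_L + m^2 \tau_L^2/2$. By \eqref{H1},
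$$
e_i(\tau, s_{i,L}) \leq M
\qquad \text{and} \qquad
e_i(\tau_L, s_i(\tau)) \leq M.
$$
In view of \eqref{H2}, the first bound gives $\tau_R > 0$. The second shows that the monotone functions $s_i$ are bounded, so that $\vs(\tau)$ has a limit $\vs_R$ at $\tau_R$. The solution therefore extends beyond $\tau_R$, and maximality forces $g(\tau_R) = 0$.

The scalar equation
\be
\dot\tau = \frac{g(\tau)}{m \, \mu(\tau,\vs(\tau))}
\label{scalar}
\ee
has a smooth right-hand side which vanishes at $\tau_R$ and $\tau_L$ and is negative in between. It has a solution $\tau(\xi)$, $\xi \in \RR$, decreasing from $\tau_L$ to $\tau_R$, which is unique up to translation. Then $(\tau(\xi), \vs(\tau(\xi)))$ solves \eqref{dyn} and defines a traveling wave.

{\sl The right-hand state is subsonic.} Suppose that $\del_\tau \Fcal(\tau_R,\vs_R) \geq 0$. By strict convexity, $\Fcal(\tau,\vs_R) > 0$ for all $\tau > \tau_R$. Then \eqref{ident} and \eqref{energy} lead to the contradiction
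$$
0 = \Hcal(\tau_R,\vs_R) > \Hcal(\tau_L,\vs_R) \geq \Hcal(\tau_L,\vs_L) = 0.
$$
Hence $\del_\tau \Fcal(\tau_R,\vs_R) < 0$, that is, $0 < u_R - \sigma = m \tau_R < c_R$.

{\sl Uniqueness.} Consider any traveling wave issuing from the left-hand state. The rest points of \eqref{dyn} are the zeros of $\Fcal$. So $\Fcal$ vanishes at the right-hand state and nowhere along the wave, and $\tau$ is strictly monotone. It cannot increase: for $\tau > \tau_L$ and $\vs \geq \vs_L$, condition \eqref{H3} and $\del_\tau \Fcal(\tau_L,\vs_L) > 0$ give $\Fcal(\tau,\vs) \geq \Fcal(\tau,\vs_L) > 0$. Therefore $\tau$ decreases. The entropies, regarded as functions of $\tau$ and extended by continuity to $\tau_L$, solve \eqref{red} and so coincide with $\vs(\tau)$. Thus $\tau(\xi)$ solves \eqref{scalar}, and the wave is a translate of the one constructed above.
\end{proof}

\section{The set of end states as the viscosities vary}
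\label{ES}

Across the layer just constructed, the entropy $\rho s_i$ is produced at the rate $m \, (s_{i,R} - s_{i,L})$. To find all kinetic relations that the model can generate, we keep the left-hand state and the speed fixed and let the viscosities vary. Let $\Scal^N_+$ be the set of unit vectors $\va \geq 0$ in $\RR^N$. To a positive function $\Lam_0$ on $\Scal^N_+$ we associate the sets
$$
\aligned
\Kcal & := \big\{ \vs_L + \lam \va \, : \, \va \in \Scal^N_+, \ 0 < \lam < \Lam_0(\va) \big\},
\\
\Ccal & := \big\{ \vs_L + \Lam_0(\va) \, \va \, : \, \va \in \Scal^N_+ \big\}.
\endaligned
$$
The following statement contains Theorem~5.1 and Lemma~5.2 of \cite{BCL}.

\begin{theorem}[The manifold of end states]
\label{thES}
Assume \eqref{H1}--\eqref{H3} and $u_L - \sigma > c_L$. There is a unique pair of positive functions $\Lam_0 \in C^1(\Scal^N_+)$ and $\Tcal \in C^0(\overline\Kcal) \cap C^1(\Kcal)$ such that
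\begin{enumerate}
\item[(i)] $\Hcal(\Tcal(\vs),\vs) = 0$ on $\overline\Kcal$,
\item[(ii)] $\Fcal(\Tcal(\vs),\vs) = 0$ on $\Ccal \cup \{\vs_L\}$,
\item[(iii)] $\Fcal(\Tcal(\vs),\vs) < 0$ on $\Kcal$.
\end{enumerate}
As the viscosities range over all laws satisfying \eqref{H4}, the end states $(\tau_R,\vs_R)$ are exactly the points $(\Tcal(\vs),\vs)$ with $\vs \in \Ccal$.
\end{theorem}

\begin{proof}
{\sl Construction.} Given $\va \in \Scal^N_+$, apply the previous section with $\mu_i := a_i T_i$. The solution of \eqref{red} is then $\vs_L + \lam(\tau,\va) \, \va$, where
\be
\del_\tau \lam = \frac{\Fcal}{\sum_i a_i T_i}(\tau, \vs_L + \lam \va),
\qquad
\lam(\tau_L,\va) = 0.
\label{ray}
\ee
The function $\lam(\cdot,\va)$ is strictly decreasing on $[\tau_R(\va),\tau_L]$. We may therefore define
$$
\Lam_0(\va) := \lam(\tau_R(\va),\va),
\qquad
\Tcal\big( \vs_L + \lam(\tau,\va) \, \va \big) := \tau
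\quad \text{for } \tau_R(\va) \leq \tau \leq \tau_L.
$$
Properties (i)--(iii) restate \eqref{energy} and the sign of $g$.

{\sl Regularity.} Equation \eqref{ray} depends smoothly on $\va \in \RR^N$ in the open set where $\sum_i a_i T_i > 0$. So $\lam$ and $g$ are smooth in $(\tau,\va)$ near each segment $[\tau_R(\va),\tau_L] \times \{\va\}$. We have seen that $g$ is negative inside this segment and has simple zeros at both ends. By the implicit function theorem, $\tau_R(\va)$ is smooth, and hence so is $\Lam_0$. The graph of $\Tcal$ is a continuous image of the compact set $\{ (\tau,\va) : \va \in \Scal^N_+, \ \tau_R(\va) \leq \tau \leq \tau_L \}$. It is thus compact, and $\Tcal$ is continuous on $\overline\Kcal$. On $\Kcal$ we have $\del_\tau \Hcal = -\Fcal > 0$, so $\Tcal$ is smooth there by (i) and the implicit function theorem.

{\sl Uniqueness.} For fixed $\vs$, the set $\{ \tau : \Fcal(\tau,\vs) < 0 \}$ is an interval by convexity, and $\Hcal(\cdot,\vs)$ is strictly increasing on it. Hence (i) and (iii) determine $\Tcal(\vs)$. Given two pairs as in the statement, the maps $\Tcal$ therefore agree along each ray up to the smaller of the two values $\Lam_0(\va)$, including the endpoint by continuity. If the two values were different, (ii) for one pair would contradict (iii) for the other.

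{\sl End states.} By construction, each $(\Tcal(\vs),\vs)$ with $\vs \in \Ccal$ is an end state. Conversely, let $(\tau_R,\vs_R)$ be the end state for arbitrary viscosities. The convex function $\Fcal(\cdot,\vs_R)$ vanishes at $\tau_R$ with negative slope. So $\Hcal(\cdot,\vs_R)$ strictly decreases to $0$ on $(0,\tau_R]$, then strictly increases, and can change its monotonicity at most once more. Since $\Hcal(\tau_L,\vs_R) \geq 0$, we obtain
\be
\Hcal(\tau,\vs_R) > 0 \qquad \text{for } 0 < \tau < \tau_L, \quad \tau \neq \tau_R.
\label{min}
\ee
As $\Hcal$ is strictly increasing in each $s_i$ and vanishes at every end state, \eqref{min} shows that no other end state has entropies $\vs \geq \vs_R$. Each ray $\{ \vs_L + \lam \va : \lam \geq 0 \}$ thus carries at most one end state, which must be the one constructed above. Since $\vs_R \geq \vs_L$, every end state lies on such a ray.
\end{proof}

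\end{document}
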